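# A mean-field theory of asymmetric kinetic Ising systems that is asymptotically exact at the critical point

Claude

*Autonomous unpublished manuscript*

## Abstract

Mean-field approximations of kinetic Ising models are most needed near critical points, where their accuracy has so far been assessed by simulation. We construct an approximation and prove that it is asymptotically exact in the ferromagnetic critical window of the fully asymmetric Sherrington–Kirkpatrick model, on the time scale of critical relaxation. It combines an independent reference model, its linear response, and one fluctuating collective variable. For a given sample of the couplings, it recovers the activation rates and the equal-time and delayed correlations, at every point of the critical line. The proof also gives the finite-size scaling of the transition. The average correlation is of order $N^{-1/2}$ without fields and $N^{-2/3}$ with random fields, and in both cases its amplitude remains sample dependent. Finally, we show that the Plefka approximations previously proposed for this regime do not reach this accuracy.

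## Introduction

Many large biological networks are both out of equilibrium and close to a regime of maximal fluctuations. The asymmetric kinetic Ising model is a standard description of such systems. Its forward problem asks for the activation rates and correlations produced by given fields and couplings. Direct calculation takes exponential time, so mean-field approximations are used instead.

Kappen and Spanjers [1] and Roudi and Hertz [2] obtained dynamical Thouless–Anderson–Palmer equations. Mézard and Sakellariou [3] treated the effective fields as Gaussian, and Mahmoudi and Saad [4] included correlations in that treatment. Aguilera, Moosavi and Shimazaki [5] organized such methods as a family of Plefka expansions. They introduced Plefka[$t$] and the pairwise Plefka2[$t$], and found by simulation that these outperform earlier methods near the critical point of an asymmetric Sherrington–Kirkpatrick (SK) model. Poc-López and Aguilera [6] later tested a conditional Gaussian method on the same model. To our knowledge, none of these methods has an error guarantee at the critical point.

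Existing analytical results cover other regimes. Aguilera, Igarashi and Shimazaki [7] solved the asymmetric SK model at infinite size, where correlations between distinct units vanish. Shen and Hu [8] proposed that a random nonlinear network has the covariance of a suitable linear one, and Clark [9] derived this by the cavity method for couplings of mean zero. Critical fluctuations are understood in Curie–Weiss models, both without fields [10, 11] and with random fields [12, 13], but those models are reversible and have no random couplings. The difficulty at the critical point is that the relaxation time diverges with $N$. An error that vanishes in one step can then accumulate and change the leading behavior.

Here we give an approximation for which this accumulation is controlled, with no assumption that the random couplings are weak. We first define the model and the approximation. We then state its accuracy, the scaling laws of the transition, and the comparison with the methods of [5]. Methods fixes conventions, and the Supplementary Notes contain the proofs.

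## Results

### The asymmetric SK model in its critical window

Spins $s_t\in\{-1,1\}^N$ start from $s_0=\mathbf 1$ and are updated in parallel:

$$P(s_t\mid s_{t-1})=\prod_i\frac{e^{s_{i,t}h_{i,t}}}{2\cosh h_{i,t}},\qquad h_t=H+Js_{t-1},\qquad J=\frac gN\mathbf 1\mathbf 1^{\top}+G. \tag{1}$$

The $G_{ij}\sim\mathcal N(0,\sigma^2/N)$ and $H_i\sim\mathcal U(-\beta H_0,\beta H_0)$ are independent. Here $g=\beta J_0$ and $\sigma=\beta J_\sigma$, with fixed $J_0,J_\sigma>0$ and $H_0\ge0$. The test case of [5] is $J_0=1$, $J_\sigma=0.1$, $H_0=0.5$.

Brackets $\langle\cdot\rangle$ and $\operatorname{Var}$ refer to the dynamics at fixed disorder $(H,G)$. We seek the rates $m_t=\langle s_t\rangle$, the covariance matrix $C_t$ of $s_t$, and the cross-covariance $D_t$ of $s_t$ and $s_{t-1}$. For vectors we write $(u,v)=N^{-1}\sum_iu_iv_i$ and $|u|^2=(u,u)$. A bar denotes the average of all entries of a vector or matrix, and $M_t=\bar s_t$.

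With $z$ a standard Gaussian, let

$$\phi(h,v)=\mathbb E\tanh(h+\sqrt v\,z),\qquad \psi(x)=\mathbb E\,\phi(H_1+gx,\sigma^2). \tag{2}$$

The map $\psi$ updates the magnetization of the infinite system [5, 7]. We assume that there is a critical point $\beta_c$, defined by $\psi'(0)=1$. The scales of time, magnetization and magnetization fluctuations will be

$$T=\begin{cases}N^{1/2},&H_0=0,\\ N^{1/3},&H_0>0,\end{cases}\qquad \mu=T^{-1/2},\qquad \kappa=(T/N)^{1/2}. \tag{3}$$

Throughout, $\beta=\beta_N$ lies in the critical window

$$\beta\to\beta_c,\qquad T\,(\psi'(0)-1)\to\lambda\in\mathbb R. \tag{4}$$

This includes $\beta=\beta_c$, for which $\lambda=0$.

### Expansion around a fluctuating collective mode

Our reference model is obtained by holding the collective field $gx$ fixed. For $|p|\le1$, define the Mézard–Sakellariou map

$$F_x(p)_i=\phi\big(H_i+gx+(Gp)_i,\ \sigma^2(1-|p|^2)\big). \tag{5}$$

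Set $n=\lceil\log^2N\rceil$, $m^{(0)}=0$, $m^{(j+1)}=F_0(m^{(j)})$ and $m^*=m^{(n)}$. Let $a_i$ and $a_i'$ be $\partial_h\phi$ and $\partial_h^2\phi$ at the arguments of $F_0(m^*)_i$. The Jacobian $L$ of $F_0$ at $m^*$ is

$$(Lv)_i=a_i(Gv)_i-\sigma^2a_i'\,(m^*,v). \tag{6}$$

The response to the collective variable and the covariance of the remaining modes are

$$r=g\sum_{k=0}^nL^ka,\qquad B=\sum_{k=0}^nL^k\Sigma (L^k)^\top,\qquad \Sigma=\operatorname{diag}\big(1-m_i^{*2}-\sigma^2(1-|m^*|^2)a_i^2\big). \tag{7}$$

The collective variable is not linearized. It follows the scalar chain

$$x_{t+1}=\psi(x_t)+\bar m^*+(\bar r-\psi'(0))\,x_t+\sqrt{(1-|m^*|^2)/N}\;\zeta_{t+1},\qquad x_0=1, \tag{8}$$

where the $\zeta_t$ are independent standard Gaussians. The approximation is

$$\hat m_t=m^*+\langle x_t\rangle\, r,\qquad \hat C_t=B+\operatorname{Var}(x_t)\,rr^\top,\qquad \hat D_t=LB+\operatorname{Var}(x_t)\,rr^\top. \tag{9}$$

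The matrices are computed once, in $O(N^3\log^2N)$ operations. The law of $x_t$ is then advanced by a one-dimensional integral operator, so no sampling is required.

The matrix $B$ is the analogue of the linear-equivalent covariance of [8, 9]. Letting a mean field fluctuate has precedents in equilibrium [14, 15]. The two sample-dependent drift terms in Eq. 8 vanish as $N\to\infty$, but over $T$ steps they affect the leading order.

### Forward Ising problem at criticality

**Theorem 1.** Fix $\tau>0$ and let $t=\lfloor\tau T\rfloor$. In probability over the disorder:

(a) $N^{-1}\sum_i(m_{i,t}-\hat m_{i,t})^2=o(1/T)$.

(b) $N^{-2}\sum_{ik}(C_{ik,t}-\hat C_{ik,t})^2=o(1/N)$, and likewise for $D_t-\hat D_t$.

(c) $\overline{\hat C}_t/\bar C_t\to1$ and $\overline{\hat D}_t/\bar D_t\to1$.

The root-mean-square errors are thus small compared with the critical magnetization $T^{-1/2}$ in (a), and with the size $N^{-1/2}$ of a coupling in (b). Part (c) concerns the average correlations used in [5] to detect the transition.

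### Finite-size scaling of the phase transition

At $\beta_c$, put $c=-\psi'''(0)/6>0$, and let $q$ be the unique solution in $[0,1]$ of
$$q=\mathbb E\,\phi\big(H_1+\sigma\sqrt q\,z,\ \sigma^2(1-q)\big)^2 .$$
Let $Z$ be a standard Gaussian, which represents the sample, and let $W$ be an independent Brownian motion.

**Theorem 2.** For $t=\lfloor\tau T\rfloor$, the following limits hold in distribution over the disorder.

(a) Let $H_0=0$ and

$$dy=\Big[\Big(\lambda+\frac{J_\sigma Z}{\sqrt{J_0^2-J_\sigma^2}}\Big)y-cy^3\Big]d\tau+dW,\qquad y(0+)=+\infty. \tag{10}$$

Then $(N^{1/4}\bar m_t,\ N^{1/2}\bar C_t,\ N^{1/2}\bar D_t)$ converges to $(\mathbb E_Wy(\tau),\ \operatorname{Var}_Wy(\tau),\ \operatorname{Var}_Wy(\tau))$.

(b) Let $H_0>0$ and

$$\dot y=\sqrt q\,Z+\lambda y-cy^3,\quad y(0+)=+\infty,\qquad S(\tau)=(1-q)\int_0^\tau e^{2\int_{\tau'}^{\tau}(\lambda-3cy^2)}\,d\tau'. \tag{11}$$

Then $(N^{1/6}\bar m_t,\ N^{2/3}\bar C_t,\ N^{2/3}\bar D_t)$ converges to $(y(\tau),S(\tau),S(\tau))$.

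Without fields, each sample has its own transition point, displaced by a Gaussian amount comparable to the width of the window. With random fields, each sample instead feels a weak uniform field. At $\beta_c$, Eq. 11 gives the plateau

$$\lim_{\tau\to\infty}S(\tau)=\frac{1-q}{6\,(cq)^{1/3}|Z|^{2/3}}.$$

The critical correlations in the test case of [5] are therefore not self-averaging.

### Comparison with the Plefka approximations

The second-order Plefka[$t$] method determines the rates from

$$m_{i,t}=\tanh\big[H_i+(Jm_{t-1})_i-m_{i,t}\,(JC_{t-1}J^\top)_{ii}\big]. \tag{12}$$

Plefka2[$t$] uses the same equation for its single-unit rates $\tanh\Theta^*_{i,t}$ [5].

**Theorem 3.** Let $t=\lfloor\tau T\rfloor$.

(a) With probability tending to one, Plefka[$t-1,t$] and Plefka[$t-1$] predict $\bar C_t=O(1/N)$. The true value is of order $T/N$.

(b) No estimates that satisfy Eq. 12 can have the accuracy of Theorem 1(a,b) at both times $t-1$ and $t$.

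## Discussion

Equations 5–9 solve the forward problem to leading order in the critical window, sample by sample. One variable must be treated nonlinearly, and linear response suffices for all the others. Theorem 3(b) is compatible with the good numerical performance reported in [5], because the defect found in its proof is of order $\sigma^4$ for weak disorder.

Our results are asymptotic, and we make no claim about the ranking of methods at a particular size such as $N=512$. The limit $N\to\infty$ is taken before $\tau\to\infty$, so the stationary law at fixed $N$ is not covered. The proofs use independent Gaussian couplings. We have not analyzed the schemes of [4, 6] or the inverse problem.

## Methods

### Conventions and tools

The symbol $\mathbb E$ averages over all randomness. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the unnormalized Frobenius norm. Constants $C,c_1,c_2$ do not depend on $N$, and all times are $O(T)$. We often use
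$$\kappa\le\mu,\qquad \kappa\mu=N^{-1/2},\qquad \kappa^2\le N^{-1/2},\qquad \mu^3\le N^{-1/2}.$$

An event is *overwhelming* if it fails with probability $O(N^{-k})$ for every $k$. An example is $\|G\|\le3\sigma$. Pathwise estimates below hold on overwhelming events. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for each $\varepsilon>0$, the event $|X|\le N^\varepsilon Y$ is overwhelming, uniformly in the indices involved. Terms that are $\prec N^{-k}$ for every $k$ are *negligible*, and we omit them from identities.

We use the inequalities of Hoeffding, Azuma, Bernstein and Chevet, Gaussian concentration [16], and the martingale functional central limit theorem. We also use a theorem of Bai and Yin [17]: if $\Xi$ is $N\times N$ with independent $\mathcal N(0,1/N)$ entries, then $\limsup\|\Xi^k\|\le k+1$ almost surely, for each fixed $k$.

### Replicas

Superscripts $1,2$ denote two independent runs with the same disorder. If $v,v'$ are functions of the disorder and one run, then

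$$|\langle v\rangle|^2=\langle(v^1,v^2)\rangle,\qquad \|\langle vv'^\top\rangle\|_F^2=N^2\langle(v^1,v^2)(v'^1,v'^2)\rangle. \tag{13}$$

### The infinite-size maps

The function $\psi$ is odd. Its derivative is positive, even and log-concave, being a rescaled convolution of even log-concave functions. Hence $\psi'(x)\le\psi'(0)$. Moreover, $\psi'''(0)$ equals $g^3\sigma^{-1}\mathbb E[z\tanh''(\sigma z)]$ if $H_0=0$, and $g^3\partial_h^2\phi(\beta H_0,\sigma^2)/(\beta H_0)$ otherwise. Both are negative, since $\tanh''$ is odd and negative on $(0,\infty)$. Thus $\tilde\psi(x)=\psi(x)-\psi'(0)x$ satisfies

$$\tilde\psi(x)=-cx^3+O(x^5),\qquad \tilde\psi'\le0,\qquad c_1x^3\le-\tilde\psi(x)\le c_2x^3\quad(0\le x\le1). \tag{14}$$

In the proofs, $c$ and $q$ are evaluated at $\beta_N$. They converge to their values at $\beta_c$.

For standard Gaussians $z,z'$ with correlation $q'$, let
$$K_{xx'}(q')=\mathbb E\tanh(H_1+gx+\sigma z)\tanh(H_1+gx'+\sigma z'),\qquad K=K_{00}.$$
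Gaussian integration by parts shows that these functions have bounded derivatives. The Hermite expansion gives $K(q')=\sum_jk_jq'^j$ with $k_j\ge0$, $k_1>0$ and $K(1)<1$. So $K$ has a fixed point $q\in[0,1)$. From $|q'^j-q^j|\le|q'-q|(1-q^j)/(1-q)$ we obtain

$$|K(q')-q|\le\rho_0|q'-q|\quad\text{on }[-1,1],\qquad \rho_0=\frac{K(1)-q}{1-q}<1. \tag{15}$$

The fixed point is therefore unique, and $0<K'(q)\le\rho_0$. It is the $q$ of Theorem 2, and it is positive exactly when $H_0>0$.

# Supplementary Notes

## 1. Revealing the couplings one direction at a time

We use the Gaussian conditioning method of [18, 19]. As in [20], long times are reached through estimates that are uniform on the revealed subspace.

An *exploration* is a sequence of at most $d\prec T$ vectors. Each is determined by $H$, by randomness independent of the disorder, and by the images under $G$ of the earlier vectors. Let $V$ be their span and $e_k$ their Gram–Schmidt basis for $(\cdot,\cdot)$. At each stage, $G$ keeps its original law on the orthogonal complement of the revealed directions. Hence the vectors $Ge_k/\sigma$ are independent standard Gaussians, independent of $H$. Padding if necessary, they form an $N\times d$ matrix with independent rows $Z_i$.

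Let $f_\vartheta(H_i,Z_i)$ be a family of functions indexed by a bounded subset of $\mathbb R^{O(d)}$. Suppose that their subexponential norms are $O(\Lambda)$, where $\Lambda\ge1$, and that their Lipschitz constants in $\vartheta$ are polynomial in $N$ and $Z_i$. Bernstein's inequality on a net of $e^{O(d\log N)}$ points gives

$$\sup_\vartheta\Big|N^{-1}\sum_if_\vartheta(H_i,Z_i)-\mathbb Ef_\vartheta\Big|\prec\Lambda\sqrt{d/N}. \tag{16}$$

**Lemma 1.** Uniformly for $|x|,|x'|\le1$ and $p,p'$ in the unit ball of $V$, the functions
$$R(x,p)=\overline{F_x(p)}-\psi(x)\qquad\text{and}\qquad(F_x(p),F_{x'}(p'))-K_{xx'}((p,p'))$$
are $\prec\sqrt{d/N}$. So are their first two derivatives in $x,x'$ and along unit directions in $V$. Also, $N^{-1}\sum_i(Gv)_i^4\prec|v|^4$ uniformly on $V$.

*Proof.* If $p$ has coordinates $\tilde p$, then $(Gp)_i=\sigma Z_i\cdot\tilde p$, and $|p|$ is the Euclidean length of $\tilde p$. At fixed coordinates, $F_x(p)_i$ has mean $\psi(x)$, and $F_x(p)_iF_{x'}(p')_i$ has mean $K_{xx'}((p,p'))$.

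All derivatives of $\phi$ are bounded, because $\partial_v\phi=\frac12\partial_h^2\phi$. Every derivative in question is thus bounded by $C(1+|Z_i\cdot\tilde v|)(1+|Z_i\cdot\tilde v'|)$ for unit vectors $\tilde v,\tilde v'$, and Eq. 16 applies.

Finally, Chevet's inequality and Gaussian concentration bound the $\ell^2\to\ell^4$ norm of the Gaussian matrix by $C(N^{1/4}+\sqrt d)\prec N^{1/4}$. ∎

## 2. Stability of the reference model

From now on, explorations contain $m^{(0)},\dots,m^{(n+1)}$. Define the equivalent norm
$$|v|_*^2=|v|^2+\Lambda_0(m^*,v)^2,\qquad \Lambda_0=\frac{K''(q)}{K'(q)(1-K'(q))}.$$

**Lemma 2.** There are $\delta>0$ and $\rho\in(\sqrt{K'(q)},1)$ such that $|DF_x(p)v|_*\le\rho|v|_*$ for all $p,v\in V$ with $|p|\le1$ and $|x|+|p-m^*|\le\delta$. Moreover, $|m^*|^2=q+o(1)$, and $F_0(m^*)-m^*$ is negligible.

*Proof.* Lemma 1 and Eq. 15 give $|(m^{(j)},m^{(k)})-q|\le2\rho_0^{\min(j,k)}+o(1)$. Hence $|m^*|^2=q+o(1)$ and $|m^{(j)}-m^*|^2\le8\rho_0^j+o(1)$.

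Now differentiate the second function of Lemma 1, using $m^*=F_0(m^{(n-1)})$. For $|v|=1$, with errors $O(\delta)+o(1)$,
$$|DF_x(p)v|^2\approx K'(q)+K''(q)(m^*,v)^2,\qquad (m^*,DF_x(p)v)\approx K'(q)(m^*,v).$$
By the choice of $\Lambda_0$, this gives $|DF_x(p)v|_*^2\approx K'(q)|v|_*^2$. Taking $\delta$ small proves the contraction. It applies to the iterates after a bounded number of steps, so $|m^{(n+1)}-m^{(n)}|\le C\rho^n$. ∎

An exploration can be extended by the images of its vectors under $L,\dots,L^{n+2}$. This multiplies $d$ by at most $n+3$. Since $\overline{Lv}=D_pR(0,m^*)v$, we obtain, for $v\in V$ and $1\le k\le n+2$,

$$|L^kv|\le C\rho^k|v|,\qquad \overline{L^kv}\prec\sqrt{d/N}\,\rho^k|v|. \tag{17}$$

**Lemma 3.** After increasing $\rho<1$ if necessary, $\|L^k\|\le C\rho^k$ for all $k$.

*Proof.* Let $\Pi$ project onto the span of the iterates, let $A=\operatorname{diag}(a)$, and let $G'$ be an independent copy of $G$. The matrix $\tilde G=G(I-\Pi)+G'\Pi$ has the law of $G$ and is independent of $A$. Put $Q=A\tilde G$.

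The range of $L-Q=(L-AG')\Pi$ can be appended to the exploration. Equation 17 then gives $\|L^j(L-Q)\|\le C\rho^j$. Since
$$L^k=Q^k+\sum_{j<k}L^j(L-Q)Q^{k-1-j},$$
it suffices to prove $\|Q^k\|\le C(k+1)\rho^k$ for each fixed $k$, with $C$ independent of $k$. Indeed, $\|L^k\|\le\frac12$ then holds for one fixed $k$, and submultiplicativity gives the lemma.

Let $N'=\lceil\sum_ia_i^2\rceil$. Equation 16 and Gaussian integration by parts give $\sigma^2N'/N=K'(q)+o(1)$. Let $Q'$ be an $N'\times N'$ matrix with independent $\mathcal N(0,\sigma^2/N)$ entries.

Given $A$, expand $\mathbb E\operatorname{tr}(Q^kQ^{k\top})^n$ by Wick's rule. Each pairing divides the indices into classes. Row indices are paired with row indices, so a class contributes $\sum_ia_i^{2j}$ for some $j\ge0$. This is at most $N'$ if $j\ge1$, because $0<a_i\le1$. At most $n$ classes have $j=0$, since only the $n$ indices between $Q^k$ and $Q^{k\top}$ carry no factor of $A$. Therefore
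$$\mathbb E\operatorname{tr}(Q^kQ^{k\top})^n\le(N/N')^n\,\mathbb E\operatorname{tr}(Q'^kQ'^{k\top})^n.$$

The function $\|Q'^k\|$ is Lipschitz on $\{\|Q'\|\le3\sigma\}$. By [17] and Gaussian concentration, it exceeds $(k+1)\rho^k$ with exponentially small probability. Also $\mathbb E\|Q'\|^{4kn}\le C^{kn}$. The expected trace on the right is thus at most $2N((k+1)\rho^k)^{2n}$. Markov's inequality gives $\|Q^k\|\le2\sqrt{N/N'}\,(k+1)\rho^k$, except with probability $2N4^{-n}$. ∎

In particular, $|r|$ and $\|B\|$ are bounded.

## 3. An exact recursion for the projected state

Write $F(p)=F_{\bar p}(p)$. We follow two replicas $\alpha=1,2$, together with the noiseless trajectory $p^0_{t+1}=F(p^0_t)$, $p_0^0=\mathbf 1$.

Let $V_0$ be spanned by $\mathbf 1$, the iterates $m^{(j)}$, and $L^ka$ for $k\le n+1$. Given $V_t$, let $\Pi_t$ be its orthogonal projection. Let $\mathcal F_t$ be generated by $H$, the restriction of $G$ to $V_t$, and the spins up to time $t$. For each replica put
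$$p_t=\Pi_ts_t,\qquad f_t=s_t-p_t,\qquad \xi_{t+1}=s_{t+1}-F(p_t),\qquad \eta_{t+1}=\Pi_{t+1}\xi_{t+1}.$$
Here $V_{t+1}$ is obtained from $V_t$ by appending

- $s_t^\alpha$ for $\alpha=1,2$;
- $F(p^\alpha_t)$ for $\alpha=0,1,2$;
- $L^k\eta^\alpha_{t+1-k}$ for $\alpha=1,2$ and $1\le k\le\min(n,t)$.

By induction, $L^k\eta_j\in V_{j+k}$, and all appended vectors are $\mathcal F_t$-measurable. This defines an exploration with $d=O(nT)$, so $\sqrt{d/N}\prec\kappa$.

Given $\mathcal F_t$, we have $Gs_t=Gp_t+\sigma|f_t|z$, where $z$ is a standard Gaussian vector and $|f_t|^2=1-|p_t|^2$. The pairs $(z_i^1,z_i^2)$ are independent over $i$. Their correlation $\omega_t$ is the cosine of the angle between $f^1_t$ and $f^2_t$, and we set $\omega_0=0$. Also $\bar p_t=M_t$, because $\mathbf 1\in V_t$.

It follows that the spins of $s_{t+1}$ are conditionally independent, with mean exactly $F(p_t)$. Projecting gives

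$$p_{t+1}=F(p_t)+\eta_{t+1}. \tag{18}$$

For every $v$ that is independent of $\xi_{t+1}$ given $\mathcal F_t$, Hoeffding's inequality gives the first of the bounds

$$(v,\eta_{t+1})\prec N^{-1/2}|\Pi_{t+1}v|,\qquad |\eta_{t+1}|\prec\kappa. \tag{19}$$

The second follows by applying the first to a basis of $V_{t+1}$. Estimates for a single trajectory also cover $\alpha=0$, with $\xi=\eta=0$ and $M^0_t=\bar p^0_t$. Put $u_t=p_t-m^*$ and $t_1=\lfloor N^{1/10}\rfloor$.

**Lemma 4.**

(i) $|M_t|\le C(1+t)^{-1/2}+2N^{-1/15}$, and $M_t\ge c_1(1+t)^{-1/2}$ for $t\le t_1$.

(ii) There is a constant $t_*$ such that $|M_t|+|u_t|\le\delta/2$ for $t\ge t_*$.

(iii) $|u_t|\prec|M_t|+\kappa$.

(iv) $\omega_t\prec N^{-1/2}$.

*Proof.* (i) Lemma 1 and Eqs. 4, 18 and 19 give $M_{t+1}=M_t+\tilde\psi(M_t)+O_\prec(N^{-1/4})$. While $|M_t|\ge N^{-1/15}$, the error is $o(|M_t|^3)$. By Eq. 14, the sign of $M_t$ is then preserved, and $M_t^{-2}$ increases by an amount between two positive constants. Once $|M_t|$ falls below $N^{-1/15}$, the same recursion keeps it below $2N^{-1/15}$.

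(ii) Both $(p_t,p_t)$ and $(p_t,m^*)$ follow $q'\mapsto K(q')+O(|M_t|)+o(1)$. Equation 15 and (i) give $|u_t|^2\le C(1+t)^{-1/2}+o(1)$.

(iii) Increase $t_*$ if needed. For $t\ge t_*$, Lemma 2 and the recursion in (i) give
$$|u_{t+1}|_*\le\rho|u_t|_*+C|M_t|+O_\prec(\kappa),\qquad |M_{t+1}|\ge\tfrac{1+\rho}2|M_t|-O_\prec(\kappa).$$
For large $C'$, the quantity $|u_t|_*-C'|M_t|$ is nonpositive up to time $t_*$, by (i). Afterwards it is at most $\rho$ times its previous value plus $O_\prec(\kappa)$.

(iv) Since $f_{t+1}=(I-\Pi_{t+1})\xi_{t+1}$, Hoeffding's inequality and $\kappa^2\le N^{-1/2}$ give
$$(f^1_{t+1},f^2_{t+1})=N^{-1}\sum_i\operatorname{Cov}(\tanh h^1_{i,t+1},\tanh h^2_{i,t+1}\mid\mathcal F_t)+O_\prec(N^{-1/2}).$$
By the Hermite expansion, each covariance is bounded in modulus by $|\omega_t|$ times the product of the two standard deviations.

At least half of the fields have bounded conditional mean and variance. So the conditional mean of $\tanh^2h_{i,t+1}$, averaged over sites, is at most $1-c_1$. Also $|f_{t+1}|^2=1-|F(p_t)|^2+o(1)$. Hence $|f_{t+1}|^2\ge c_1/2$, and the averaged conditional variance of $\tanh h_{i,t+1}$ is at most $(1-c_1/2)|f_{t+1}|^2$. By Cauchy–Schwarz, $|\omega_{t+1}|\le(1-c_1/2)|\omega_t|+O_\prec(N^{-1/2})$. ∎

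## 4. Reduction to the collective mode

Put
$$b=\bar m^*,\qquad \ell=\bar r-1,\qquad w=\sum_{k=0}^n(L^\top)^k\mathbf 1,\qquad X_t=(w,u_t).$$
Lemma 1 and Eq. 17, applied with $d\prec1$, give $b\prec N^{-1/2}$ and $\ell=\psi'(0)-1+O_\prec(N^{-1/2})$. On the full exploration, and on any extension of it by $\prec T$ vectors, Eq. 17 gives

$$(w-\mathbf 1,v)\prec\kappa|v|. \tag{20}$$

With Lemma 4(iii), this implies $X_t-M_t\prec\kappa(\mu+|M_t|)$.

Let $\mathcal N_t=F(p_t)-F_0(m^*)-gM_ta-Lu_t$. Then Eq. 18 reads

$$u_{t+1}=Lu_t+gM_ta+\mathcal N_t+\eta_{t+1}. \tag{21}$$

We have $(w,Lu_t)=X_t-M_t+b$ and $g(w,a)=\bar r$. Therefore

$$X_{t+1}=X_t+b+\ell M_t+(w,\mathcal N_t)+\bar\xi_{t+1}+\theta_{t+1},\qquad \theta_t=(w-\mathbf 1,\eta_t). \tag{22}$$

### The noise term

The vector $w$ depends on unrevealed couplings, so $\theta_t$ is not a martingale difference. The next lemma shows that it nevertheless cancels over time.

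**Lemma 5.** $\sum_{j\le t}\theta_j\prec\kappa^2$.

*Proof.* Fix $t$. Let $P$ project onto the span of $f^1_t,f^2_t$, and put $L_\circ=L(I-P)$. Given $\mathcal F_t$, the matrix $L_\circ$ is independent of $(GP,\xi_{t+1})$.

Since $Pm^*=0$, the map $I-P$ does not increase $|\cdot|_*$. Hence Eq. 17 also holds for $L_\circ$ on $V_{t+1}+LV_{t+1}$. We use the two telescoping identities

$$L^k-L_\circ^k=\sum_{j<k}L_\circ^jLPL^{k-1-j}=\sum_{j<k}L^{j+1}PL_\circ^{k-1-j}. \tag{23}$$

The first identity and Lemma 3 give $\|L_\circ^k\|\le C$ for $k\le n$.

Let $e,e'$ belong to an orthonormal basis of the range of $P$. The vector $Le=AGe$ is conditionally Gaussian and independent of $L_\circ$. Thus $(\mathbf 1,L_\circ^jLe)$ and $(e',L_\circ^jLe)$ are $\prec N^{-1/2}$. Applying the second identity to $Le$ gives $(\mathbf 1,L^{j+1}e)\prec N^{-1/2}$. Equation 19 gives $(e,L_\circ^j\eta_{t+1})\prec N^{-1/2}$. Applying the second identity to $\eta_{t+1}$ now yields
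$$\theta_{t+1}=(v_\circ,\xi_{t+1})+O_\prec(1/N),\qquad v_\circ=\Pi_{t+1}\sum_{k=1}^n(L_\circ^\top)^k\mathbf 1 .$$
By Eq. 17 for $L_\circ$, we have $|v_\circ|\prec\kappa$. The first term therefore has size $\prec\kappa N^{-1/2}$, and it has mean zero given $\mathcal F_t$ and $L_\circ$.

Clip $\theta_{t+1}$ at $\pm N^\varepsilon\kappa N^{-1/2}$, which changes nothing on an overwhelming event. The clipped variable differs from the centered variable $(v_\circ,\xi_{t+1})1_{\{|v_\circ|\le1\}}$ by a bounded quantity that is $\prec1/N$. Its mean given $\mathcal F_t$ is thus $\prec1/N$.

By construction, it is also $\mathcal F_{t+n}$-measurable. After centering, the terms in each residue class of $t$ modulo $n$ are martingale differences. Azuma's inequality bounds the total by $O_\prec(T/N+\sqrt T\kappa N^{-1/2})=O_\prec(\kappa^2)$. ∎

### The nonlinear term

Put $U_t=|M_t|+|u_t|$ and $\Delta_t=p_t-p_t^0$.

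**Lemma 6.** We have
$$|\mathcal N_t|\prec U_t^2,\qquad (w,\mathcal N_t)=\tilde\psi(M_t)+O_\prec(\kappa U_t^2),$$
$$|\mathcal N_t-\mathcal N_t^0|\prec(U_t+U^0_t)|\Delta_t|,$$
$$(w,\mathcal N_t-\mathcal N^0_t)=\tilde\psi(M_t)-\tilde\psi(M^0_t)+O_\prec\big(\kappa(U_t+U_t^0)|\Delta_t|\big).$$
If $H_0=0$, then also $(w,\mathcal N_t)=-cM_t^3+O_\prec(\kappa^{1/2}U_t^3+U_t^4)$.

*Proof.* The vector $\mathcal N_t$ is the remainder after linearizing $(x,p)\mapsto F_x(p)$ at $(0,m^*)$. By the fourth-moment bound in Lemma 1, second derivatives of this map along unit directions have norm $\prec1$. This gives both norm bounds. The average $\overline{\mathcal N_t}$ equals $\tilde\psi(M_t)$ plus the corresponding remainder of $R$, whose second derivatives are $\prec\kappa$. Equation 20 controls the contribution of $w-\mathbf 1$.

Now let $H_0=0$. Then $m^*=0$, and $L$ is a deterministic multiple of $G$. The law of $w$ is invariant under rotations that fix $\mathbf 1$, and $|w|\le C$ by Lemma 3. Hence $\max_i|w_i|\prec1$.

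We may assume $p_t\ne0$. Put $v=(gM_t\mathbf 1+Gp_t)/|p_t|$. Taylor expansion, the oddness of $\phi$ in $h$, and the heat equation give
$$\mathcal N_{i,t}=-cg^{-3}|p_t|^3(v_i^3-3\sigma^2v_i)+O\big(|p_t|^4(1+v_i^4)\big).$$
The remainder contributes $O_\prec(|p_t|^4)$ to $(w,\mathcal N_t)$.

Let $\tilde v_i=v_i^2[v_i]_\Lambda-3\sigma^2v_i$, where $[\cdot]_\Lambda$ clips at $\pm\Lambda$. It differs from $v_i^3-3\sigma^2v_i$ by at most $v_i^4/\Lambda$. Since $\mathbb E[(x+\sigma z)^3-3\sigma^2(x+\sigma z)]=x^3$, Eq. 16 gives
$$(\mathbf 1,\tilde v)=(gM_t/|p_t|)^3+O_\prec(\Lambda^{-1}+\Lambda\kappa).$$
Append the vectors $\tilde v$ for all times to the exploration. Equation 20 then gives $(w-\mathbf 1,\tilde v)\prec\kappa\Lambda$. Take $\Lambda=\kappa^{-1/2}$. ∎

## 5. Scaling limits of the collective mode

### Limits of the coefficients

Put $b_N=b/\mu^3$ and $\ell_N=T\ell$.

If $H_0>0$, then $\ell_N\to\lambda$. For a diagonal sign matrix $O$, the change $(H,G)\mapsto(OH,OGO)$ preserves the law of the disorder and sends $m^*$ to $Om^*$. Thus $b_N=\sqrt N\,b$ has the law of $N^{-1/2}\sum_i\pm m^*_i$ with independent signs. Since $|m^*|^2\to q$ and $|m_i^*|\le1$, we obtain $b_N\Rightarrow\sqrt q\,Z$.

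If $H_0=0$, then $b=0$. All $a_i$ equal $a_1=\psi'(0)/g$, and
$$\ell=\psi'(0)\sum_{k=0}^na_1^k\,(\mathbf 1,G^k\mathbf 1)-1.$$
Let $e_0,e_1,\dots$ be the Gram–Schmidt basis of $\mathbf 1,G\mathbf 1,\dots$. The vectors $z_k=Ge_k/\sigma$ are independent standard Gaussians, and $|z_k-e_{k+1}|\prec N^{-1/2}$ for $k\le n$. Hence $\sigma^{1-k}G^{k-1}\mathbf 1$ differs from $e_{k-1}$ by a vector of norm $\prec N^{-1/2}$ in the span of $e_0,\dots,e_{k-1}$. It follows that
$$(\mathbf 1,G^k\mathbf 1)=\sigma^k\big(\bar z_{k-1}+O_\prec(1/N)\big).$$
Now $(a_1\sigma)^2=K'(0)\le\rho_0$ and $a_1\sigma\to J_\sigma/J_0$. In particular $J_\sigma<J_0$. Summing the variances gives $\ell_N\Rightarrow\lambda+J_\sigma Z/\sqrt{J_0^2-J_\sigma^2}$.

In both cases, let $W_t=\kappa^{-1}\sum_{j\le t}\bar\xi_j$. Its increments have conditional variance $(1-|F(p_t)|^2)/T$, which is $(1-q+o(1))/T$ for $t\ge t_1$. Their conditional fourth moments are $O(T^{-2})$. By Lemma 4(iv), the conditional covariance between replicas is $o(1/T)$.

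The martingale central limit theorem therefore shows that $W^1_{\lfloor\tau T\rfloor}$ and $W^2_{\lfloor\tau T\rfloor}$ converge to independent Brownian motions with variance rate $1-q$. They are independent of the limit of the $\mathcal F_0$-measurable pair $(b_N,\ell_N)$. By Hoeffding's bound, $\max_t|W_t|$ has uniformly sub-Gaussian tails.

### Descent from the initial state

Put $Y_t=X_t/\mu$. For $t\ge t_1$ we have $|M_t|\le CN^{-1/20}$. Equation 22 and Lemmas 4–6 give

$$Y_{t+1}-Y_t=\frac1T\big[b_N+\ell_NY_t-cY_t^3+o(1)(1+|Y_t|^3)\big]+\Omega_{t+1}-\Omega_t,\qquad \Omega_t=\frac\kappa\mu W_t+o(1). \tag{24}$$

If $H_0>0$, the error in Lemma 6 is $\prec(\kappa/\mu)(\mu+|M_t|)^3$, with $\kappa/\mu=N^{-1/6}$. If $H_0=0$, it is $\prec(\kappa^{1/2}+N^{-1/20})(\mu+|M_t|)^3$. Replacing $M_t$ by $X_t$ costs $O_\prec(\kappa(\mu+|M_t|)^3)$, since $\ell\prec\mu^2$. This accounts for the error term in Eq. 24.

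Furthermore, $Y_{t_1}\to+\infty$, $\max_{t\ge t_1}Y_t^2=o(T)$, and
$$\Gamma:=1+|b_N|+|\ell_N|+\max_t|\Omega_t|\prec1 .$$

**Lemma 7.** Any sequence with these properties satisfies $|Y_t|\le C(\sqrt{T/(t-t_1)}+\Gamma)$ for $t>t_1$. Suppose also that $(b_N,\ell_N)\to(b_\infty,\ell_\infty)$, and that $\Omega_{\lfloor\tau T\rfloor}$ converges uniformly to a continuous path $\Omega$. Then $Y_{\lfloor\tau T\rfloor}$ converges, locally uniformly in $\tau>0$, to the unique solution of
$$dy=(b_\infty+\ell_\infty y-cy^3)\,d\tau+d\Omega,\qquad y(0+)=+\infty.$$

*Proof.* Put $\tilde Y=Y-\Omega$. While $|\tilde Y|\ge C\Gamma$, its sign is preserved, and $\tilde Y^{-2}$ increases by between $c/T$ and $3c/T$ per step. Otherwise its increment is $o(\Gamma)$. This proves the bound.

By Arzelà–Ascoli, subsequential limits exist on $\tau>0$, and they solve the equation. The upper bound on the increments of $\tilde Y^{-2}$ shows that they diverge at $0$.

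Every such solution satisfies $y\sim(2c\tau)^{-1/2}$ as $\tau\to0$, because the derivative of $(y-\Omega)^{-2}$ tends to $2c$. For two solutions $y,\tilde y$,
$$(y-\tilde y)(\tau)=(y-\tilde y)(\tau')\exp\int_{\tau'}^\tau\big(\ell_\infty-c(y^2+y\tilde y+\tilde y^2)\big).$$
The right side is $O(\tau'^{-1/2}\tau'^{\,3/2+o(1)})$ and vanishes as $\tau'\to0$. This proves uniqueness. ∎

The same compactness argument shows that $y$ is continuous in $(b_\infty,\ell_\infty)$. Combining Lemma 7 with Lemma 4 gives, at all times,

$$U_t\prec(1+t)^{-1/2}+\mu. \tag{25}$$

### Moments at fixed disorder

By Skorokhod's representation and Lemma 7, the variables $(b_N,\ell_N,M_t^1/\mu,M^2_t/\mu)$ converge jointly. Given the first two limits, the last two are independent copies of $y(\tau)$.

For $k=1,2$, let $\Phi_k$ be the moment $\mathbb E_Wy(\tau)^k$ evaluated at the coefficients $(b_N,\ell_N)$. Then

$$\big(\langle(M_t/\mu)^k\rangle-\Phi_k\big)^2=\big\langle\big((M^1_t/\mu)^k-\Phi_k\big)\big((M^2_t/\mu)^k-\Phi_k\big)\big\rangle. \tag{26}$$

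Restrict to $|b_N|+|\ell_N|\le C'$, with $C'$ arbitrary. There the product is uniformly integrable by Lemma 7, and its expectation tends to zero. By tightness of the coefficients, $\langle(M_t/\mu)^k\rangle-\Phi_k\to0$ in probability. This identifies $\langle M_t\rangle$ in both cases, and $\operatorname{Var}M_t$ when $H_0=0$.

### Fluctuations in random fields

Let $H_0>0$, $d_t=M_t-M^0_t$ and $d^*=\max_t|d_t|$. Lipschitz continuity of $F$ before $t_*$, and Lemma 2 afterwards, give $|\Delta_t|\prec\kappa+d^*$. Subtracting the noiseless version of Eq. 22 gives
$$d_{t+1}=\nu_td_t+\bar\xi_{t+1}+E_{t+1}-E_t,\qquad \nu_t=1+\ell+\tilde\psi'(\tilde x_t),$$
where $\tilde x_t$ lies between $M_t$ and $M_t^0$, and $E_0=0$. Equations 20 and 25, with Lemmas 5 and 6, give
$$E_t\prec\kappa\sqrt T(\kappa+d^*)=N^{-1/6}(\kappa+d^*).$$

We have $0<\nu_t\le1+\ell$ and $T\ell=O(1)$. The weights $\pi_j=\prod_{k=j}^{t-1}\nu_k$ are therefore bounded and have bounded total variation in $j$. Summation by parts gives
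$$d^*\le C\kappa\big(1+\max_t|W_t|\big),\qquad d_t/\kappa=\sum_{j\le t}\pi_j(W_j-W_{j-1})+o(1).$$

By Lemma 7, $\pi_{\lfloor\tau'T\rfloor}\to\exp\int_{\tau'}^\tau(\lambda-3cy^2)$, locally uniformly in $\tau'>0$. The terms with $j\le\tau'T$ contribute at most $C\max_{j\le\tau'T}|W_j|$. Summation by parts and then $\tau'\to0$ show that $d_t/\kappa$ converges to the corresponding Wiener integral. Given $Z$, this is a centered Gaussian with variance $S(\tau)$, and the two replicas have independent limits.

The argument of Eq. 26 now applies to $d_t/\kappa$. Since $M_t^0$ depends only on the disorder, $\kappa^{-2}\operatorname{Var}M_t-S(\tau)\to0$ in probability, where $S$ is evaluated with $b_N$ in place of $\sqrt q\,Z$.

### Proof of Theorem 2 and Theorem 1(c)

For times $j\ge\tau T/2$ we have, in both cases,

$$U_j\prec\mu,\qquad|\Delta_j|\prec\kappa,\qquad M_{j+1}-M_j\prec N^{-1/2}. \tag{27}$$

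When $H_0=0$, the second bound follows from the first, because $\mu=\kappa$. The third follows from $M_{j+1}=\psi(M_j)+R(M_j,p_j)+\bar\xi_{j+1}$ and $R(M_j,p_j)=b+O_\prec(\kappa\mu)$.

Now $\bar m_t=\langle M_t\rangle$ and $\bar C_t=\operatorname{Var}M_t$. Equation 27 gives $\bar D_t=\bar C_t+o(\kappa^2)$. This proves Theorem 2.

The chain in Eq. 8 can be written as $x_{t+1}=x_t+b+\ell x_t+\tilde\psi(x_t)+\text{noise}$. This is Eq. 22 with $X=M=x$, without the error terms, and with the same limiting noise. The proof of Lemma 4(i) and all scalar arguments of this Note apply to it, with the same $(b_N,\ell_N)$. Hence, for $t'=t+o(T)$, in probability,

$$\langle M_{t'}\rangle-\langle x_t\rangle=o(\mu),\qquad \operatorname{Var}M_{t'}-\operatorname{Var}x_t=o(\kappa^2). \tag{28}$$

The averages of $B$ and $LB$ are $O(1/N)=o(\kappa^2)$, and $\bar r\to1$. The limiting variances are almost surely positive. Theorem 1(c) follows. ∎

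## 6. Individual rates and correlations

We split the activity into a linear response and a residual, following the idea of [8, 9]. We work on the overwhelming $\mathcal F_0$-measurable event $|r|\le C$. All variables below then have polynomially bounded moments, so $\prec$ bounds pass to expectations.

Put $t_0=t-n$, and keep $d_j=M_j-M^0_j$ in both cases. For $j\ge t_0$, define
$$\gamma_j=s_j-p_j^0-d_{t_0}r,\qquad \chi_{j+1}=\gamma_{j+1}-L\gamma_j.$$
These are functions of the disorder and a single run, so Eq. 13 applies to them. Lemma 3 gives

$$s_t=p^0_t+d_{t_0}r+\sum_{k<n}L^k\chi_{t-k}, \tag{29}$$

and a similar expression for $s_{t-1}$.

### Overlap of the residuals

Given $\mathcal F_j$, the entry $\chi_{i,j+1}$ equals $s_{i,j+1}-\sigma|f_j|a_iz_i$ plus a constant. The pairs $(\chi_{i,j+1}^1,\chi^2_{i,j+1})$ are conditionally independent over $i$.

Expand $\mathbb E[\chi_{i,j+1}\mid\mathcal F_j,z_i]$ in normalized Hermite polynomials of $z_i$. The first two coefficient vectors are
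$$h_{(0)}=\mathcal N_j-\mathcal N_j^0+g(d_j-d_{t_0})a,\qquad h_{(1),i}=\sigma|f_j|\,(\partial_h\phi-a_i),$$
where $\partial_h\phi$ is evaluated at the arguments of $F(p_j)_i$. Lemma 6 and Eq. 27 give $|h_{(0)}|\prec N^{-1/2}$ and $|h_{(1)}|\prec\mu$. At each site, the squares of the remaining coefficients sum to at most one. By Lemma 4(iv),

$$\mathcal K_j:=\mathbb E[(\chi^1_{j+1},\chi^2_{j+1})\mid\mathcal F_j]=(h_{(0)}^1,h_{(0)}^2)+\omega_j(h_{(1)}^1,h_{(1)}^2)+O(\omega_j^2)\prec N^{-5/6}. \tag{30}$$

Write $\chi=\chi_{j+1}$. Equation 13 gives $\mathbb E|\langle\chi\rangle|^2=\mathbb E\mathcal K_j\prec N^{-5/6}$.

### Activation rates

Iterating Eq. 21 for the noiseless trajectory, and using Eq. 27, gives $p_t^0=m^*+M^0_{t_0}r+O_\prec(\mu^2)$. Averaging Eq. 29 then gives $m_t=m^*+\langle M_{t_0}\rangle r+o(\mu)$ in the norm $|\cdot|$, in probability. Together with Eq. 28, this proves Theorem 1(a).

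### Equal-time and delayed correlations

By conditional independence over sites,
$$\mathbb E\sum_{i\ne k}\langle\chi_i\chi_k\rangle^2=\mathbb E\sum_{i\ne k}\mathbb E[\chi_i^1\chi_i^2\mid\mathcal F_j]\,\mathbb E[\chi_k^1\chi_k^2\mid\mathcal F_j]\le N^2\,\mathbb E(\mathcal K_j)^2\prec N^{1/3}.$$

On the diagonal,
$$\mathbb E[(\chi_i)^2\mid\mathcal F_j]=1-F(p_j)_i^2-\sigma^2|f_j|^2a_i^2-2\sigma|f_j|a_ih_{(1),i}+(h_{(0),i})^2 .$$
This differs from $\Sigma_{ii}$ by $o(1)$ in mean square over sites. For the last term we used $N^{-1}\sum_i(h_{(0),i})^4\le N|h_{(0)}|^4\prec1/N$.

The conditional covariance of $(\chi^1_i)^2$ and $(\chi_i^2)^2$ is at most $C|\omega_j|(1+(h_{(0),i})^2)$ in modulus. Writing the square with two replicas therefore gives $\mathbb E\sum_i(\langle(\chi_i)^2\rangle-\Sigma_{ii})^2=o(N)$. Thus

$$\mathbb E\|\langle\chi\chi^\top\rangle-\Sigma\|_F^2=o(N). \tag{31}$$

By Eq. 13, it follows that $(\chi^1,\chi^2)$ is $O(N^{-1/2})$ in $L^2$.

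Now let $v$ be an earlier residual or the vector $d_{t_0}r$. In either case $v$ is $\mathcal F_j$-measurable, and the $L^2$ norm of $(v^1,v^2)$ is $\prec N^{-1/2}$. Hence

$$\mathbb E\|\langle\chi v^\top\rangle\|_F^2=N^2\,\mathbb E[\mathcal K_j\,(v^1,v^2)]\prec N^{2/3}. \tag{32}$$

Subtracting means has a cost
$$\mathbb E\|\langle\chi\rangle\langle v\rangle^\top\|_F\prec N\cdot N^{-5/12}\cdot N^{-1/4}=N^{1/3},$$
and this bound also holds for $v=\chi$.

These estimates are uniform in the time indices. Insert them into the covariance of Eq. 29, and sum the errors using $\|L^k\|\le C\rho^k$. In Frobenius norm and in probability,
$$C_t=B+\operatorname{Var}(M_{t_0})\,rr^\top+o(\sqrt N),\qquad D_t=LB+\operatorname{Var}(M_{t_0})\,rr^\top+o(\sqrt N).$$
Finally, $\|rr^\top\|_F=O(N)$ and $\kappa^2\le N^{-1/2}$. Equation 28 completes the proof of Theorem 1(b). ∎

The same proof applies at time $t-1$.

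## 7. Errors of the Plefka approximations

### Plefka[$t-1,t$] and Plefka[$t-1$]

Let $m'$ denote the estimated rates, and put $\Xi=J\operatorname{diag}(1-m_{t-1}'^2)J^\top$. Then $\|\Xi\|\le\|J\|^2\le C$.

Plefka[$t-1,t$] predicts the off-diagonal correlations $(1-m_{i,t}'^2)(1-m_{k,t}'^2)\Xi_{ik}$. Plefka[$t-1$] predicts the off-diagonal covariances of $\tanh$ applied to a Gaussian vector with covariance $\Xi$ [5].

Both are off-diagonal parts of matrices of norm at most $\|\Xi\|$. In the second case this follows from the Gaussian Poincaré inequality. Their averages are therefore $O(1/N)$. With Theorem 2, this proves Theorem 3(a).

### The rate equation of Plefka[$t$] and Plefka2[$t$]

Put $v=\sigma^2(1-q)$ and $a_0=\partial_h\phi(0,v)$. Since $|\tanh x|<|x|$ for $x\ne0$,

$$1-a_0=\mathbb E\tanh^2(\sqrt vz)<\mathbb E[\sqrt vz\tanh(\sqrt vz)]=va_0. \tag{33}$$

Suppose that estimates $m'_{t-1},m'_t,C'_{t-1}$ satisfy Eq. 12 and have the stated accuracy. We show that this forces $a_0(1+v)=1$ at $\beta_c$, contradicting Eq. 33.

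Given $\mathcal F_{t-1}$, the vector $k=J(s_{t-1}-p^0_{t-1})$ equals $J\Delta_{t-1}+\sigma|f_{t-1}|z$. By Lemma 1 and Eq. 27, the fourth moment of $J\Delta_{t-1}$ over sites tends to zero. Also $\omega_{t-1}\to0$ and $\sigma^2|f_{t-1}|^2\to v$. Two replicas then give
$$\mathbb E\,N^{-1}\sum_i\big(\langle k_i^2\rangle-v\big)^2\to0,\qquad \mathbb E|\langle k\rangle|^2\to0 .$$
Thus $(JC_{t-1}J^\top)_{ii}=v+o(1)$ for all but $o(N)$ sites. The same holds for $C'_{t-1}$, since $\|C'_{t-1}-C_{t-1}\|_F=o(\sqrt N)$.

Let $H_0>0$. Both estimated rate vectors equal $m^*+o(1)$. With $h^*=H+Gm^*$, Eq. 12 implies
$$\phi(h_i^*,v)=\tanh\big(h^*_i-v\phi(h^*_i,v)\big)+o(1)$$
for all but $o(N)$ sites. By Eq. 16, the empirical law of the $h_i^*$ converges to the law of $H_1+\sigma\sqrt q\,z$, which has a positive density. The limiting identity therefore holds for every real $h$. Differentiating it at $h=0$ gives $a_0(1+v)=1$.

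Let $H_0=0$. Both estimated rate vectors equal $\mu\Phi_1r+o(\mu)$, where $\Phi_1=\mathbb E_Wy(\tau)$. This moment is positive. Indeed, by the symmetry of Eq. 10, paths that have reached zero contribute no mean, and the remaining paths have positive probability.

Equation 7 and $\bar r\to1$ give $a_0Jr=r+o(1)$. Dividing Eq. 12 by $\mu\Phi_1$, we obtain
$$(1+v)r_i=r_i/a_0+o(1)(1+|r_i|)$$
for all but $o(N)$ sites. Since $\bar r\to1$ and $|r|\le C$, a positive fraction of the sites have $r_i\ge\frac12$. Again $a_0(1+v)=1$. This proves Theorem 3(b). ∎
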